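\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\ZZ{\mathbb Z}\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}\newcommand\TT{\mathbb T}
\newcommand\fA{\mathfrak A}\newcommand\fN{\mathfrak N}
\newcommand\fh{\mathfrak h}\newcommand\fk{\mathfrak k}
\newcommand\cW{\mathcal W}\newcommand\cC{\mathcal C}
\newcommand\Bs{\mathcal B_{\rm s}}\newcommand\Bsd{\mathcal B_{\rm sd}}
\newcommand\SI{\mathcal S_{\rm I}}\newcommand\Seq{\mathcal S_{\rm eq}}
\newcommand\e{\mathrm e}\renewcommand\i{\mathrm i}\renewcommand\d{\mathrm d}
\DeclareMathOperator\diam{diam}\DeclareMathOperator\spec{sp}
\DeclareMathOperator\supp{supp}

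\begin{document}
\title{Constants of the Motion and Steady States\\ of Layered Quantum Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
We classify the constants of the motion, in the whole small Banach space of
interactions, for a class of interacting finite-range quantum spin systems in
every dimension $d\geq2$. The systems are stacks of layers threaded by XX
chains through an Ising coupling. The layers may carry any finite-range
Hamiltonian that conserves magnetization and has connected hopping, such as
the Heisenberg model of any spin. At every nonzero coupling, a summable
gauge-invariant constant of the motion is a combination of the energy and the
two magnetizations. For almost every value of the external fields, gauge
invariance need not be assumed. No decay rate and no small parameter are
required. For gauge-invariant initial states it follows that a dynamical
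steady state has a physical equilibrium description only if it is grand
canonical, and that a non-stationary state never regains a uniformly local
equilibrium description. The main step is an irreducibility theorem for the
incoming and outgoing fields of the chains.}

\tableofcontents

\section{Introduction}

This paper concerns the theory of approach to equilibrium developed by
Jak\v{s}i\'c, Pillet, Szczepanek and Tauber~\cite{JPT,JPSa,JPSb}, whose
terminology we follow. That theory studies the weak$^\ast$ limit points of the
time averages of a translation-invariant state, called Dynamical Steady States
(DSS). Its finite-time input is established in~\cite{JPSb,Sz}.

In~\cite{JPSa} the problem of thermalization is split into two questions, to be
answered model by model:
\begin{description}
\item[(a) Constants of the motion.] Which interactions have a conserved
specific energy?
\item[(b) Restoration of locality.] Is a DSS an equilibrium state of some
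interaction?
\end{description}
The two answers are useful together only if they refer to the same class of
interactions. The class regarded as physical in~\cite{JPSa} is $\Bsd$, the
summable interactions that generate a dynamics. There is no reason to expect
the potential of a DSS to have finite range, so~(a) should be answered
for summable interactions.

The known classifications for non-integrable models concern finite range.
Shiraishi's method~\cite{Sh} examines the terms of largest support in a
conserved quantity. It has been extended to higher dimensions~\cite{Ch,ST},
and De~Roeck, Hannani and Mehta~\cite{DHM} deduced from results of this type
that almost every finite-range spin-$\frac12$ chain has no nontrivial strictly
local conserved quantity. An infinite-range interaction has no term of largest
support, and the distinction is a real one. The Heisenberg chain has quasi-local
charges that are invisible among the local ones~\cite{IMP}. Non-integrable
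systems with a large on-site term have quasi-local quantities that are
conserved for almost exponentially long times~\cite{ADHH}. A classification in
infinite range has to show that none of these is conserved exactly. For the
exactly solvable XY chain, see Araki~\cite{Ar}.

We answer~(a) in the space $\Bs\supset\Bsd$ of all summable interactions for the
layered systems of Section~\ref{sec:models}. The simplest of them is a
nearest-neighbor model on $\ZZ^2$, with XXZ chains along the rows, XX chains
along the columns, and an Ising coupling at each crossing. We prove:
\begin{description}
\item[(1)] The energy and the two magnetizations span the gauge-invariant
constants of the motion in $\Bs$, at every nonzero coupling. For almost all
external fields they span all constants of the motion in $\Bs$
(Theorem~\ref{thm:com}).
\item[(2)] The same conclusion holds for a gauge-invariant interaction that is
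only recurrent under the dynamics (Theorem~\ref{thm:rec}).
\item[(3)] For gauge-invariant initial states, restoration of locality in
$\Bsd$ is equivalent to thermalization (Theorem~\ref{thm:dss}). We use none of
the conjectures \textbf{(SD)}, \textbf{(R)}, \textbf{(SE)} of~\cite{JPSa}.
Conjecture~\textbf{(R)} is false in general~\cite{We}.
\item[(4)] Along the orbit of a non-stationary gauge-invariant state, the
interactions that describe the evolved state leave every compact subset of
$\Bs$ (Theorem~\ref{thm:loss}). In particular, no such physical equilibrium
state is periodic in time.
\end{description}
We do not prove restoration of locality, so we do not prove that these systems
thermalize. Our method also requires that the layers exchange no particles,
and so it does not cover the ordinary Heisenberg or Hubbard model on $\ZZ^d$.

The proof takes place in the representation of the fully polarized state. Its
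first step is a lattice version of the argument of Coleman and
Mandula~\cite{CM}: two-body scattering forces the one-particle part of a
conserved quantity to be a collisional invariant, compare~\cite{Sp}. This leaves
open the possibility of a conserved charge carried by bound states. The chains
have a bounded band, so a deeply bound state can be broken only by many chain
particles acting together. Moreover, asymptotic completeness is not available
for these many-body systems. The new ingredient, Lemma~\ref{lem:widen}, deals
with all bound states at once. The asymptotic fields give access to a local
observable only within a window of frequencies, and each commutator with a chain
operator widens that window by the bandwidth. The current in a layer is a
combination of iterated commutators of itself, so its window is the whole line.
The lemma rests on the analyticity of retarded commutators, an idea from
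axiomatic field theory~\cite{GLZ,SW}. The final propagation along the chains is
the infection argument of quantum control theory~\cite{BBBG}.

Section~\ref{sec:setup} defines the models and the vacuum representation.
Section~\ref{sec:main} states the results and derives~(3) and~(4) from~(2).
Section~\ref{sec:proofs} proves~(2) and~(1).

\section{Setup}
\label{sec:setup}

\subsection{Interactions}

Let $\fA$ be the spin algebra over $\ZZ^d$, $\varphi^x$ the translations, and
$\SI$ the set of translation-invariant states. All interactions are translation
invariant. The small space $\Bs$ and the specific energy are defined by
$$
\|\Psi\|_{\rm s}=\sum_{X\ni0}\|\Psi(X)\|<\infty,\qquad
E(\Psi)=\sum_{X\ni0}\frac{\Psi(X)}{|X|}.
$$
The set $\Bsd\subset\Bs$ consists of the $\Psi$ whose derivation $\delta_\Psi$,
defined on local observables, has a closure that generates a $C^\ast$-dynamics
$\tau_\Psi$. This dynamics is the limit of the finite-volume ones. We write $s$
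for the specific entropy and $\Seq(\Psi)$ for the set of maximizers of
$s(\nu)-\nu(E(\Psi))$ over $\SI$. Two interactions are \emph{physically
equivalent} if $\nu(E(\Psi))-\nu(E(\Psi'))$ does not depend on $\nu\in\SI$.

We use the following standard facts; see~\cite[Section~2]{JPSb} and~\cite{BR,AM}.
\begin{enumerate}[(F1)]
\item For $\Psi\in\Bsd$, $\Seq(\Psi)$ is the set of translation-invariant
$(\tau_\Psi,1)$-KMS states.
\item A state is $1$-KMS for at most one $C^\ast$-dynamics on $\fA$. This
follows from uniqueness of the modular group and simplicity of $\fA$.
\item For $\Psi\in\Bs$ and cubes $\Lambda\uparrow\ZZ^d$, the local Hamiltonians
satisfy $\nu(H_\Lambda(\Psi))/|\Lambda|\to\nu(E(\Psi))$ for $\nu\in\SI$, and the
surface energies satisfy $\|W_\Lambda(\Psi)\|=o(|\Lambda|)$.
\item For a finite-range interaction, a local $A$ and fixed $t$, the
finite-volume evolution of $A$ in the centered cube of side $2r+1$ differs from
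the full evolution by $O(r^{-\delta})$ in norm, for every $\delta>0$.
\end{enumerate}

\subsection{The models}
\label{sec:models}

Let $d\geq2$ and write sites as $x=(w,z)\in\ZZ^{d-1}\times\ZZ$. The sites with a
given $w$ form a \emph{chain}, and those with a given $z$ form a \emph{layer}.
Each site carries a spin $\frac12$ and a spin $S\geq\frac12$, with occupation
numbers
$$
n_x=\sigma^+_x\sigma^-_x\in\{0,1\},\qquad m_x=S^{(3)}_x+S\in\{0,\dots,2S\}.
$$
We say that $n_x$ counts \emph{chain particles} and $m_x$ counts \emph{layer
particles}, and set $N_X=\sum_{x\in X}n_x$ and $M_X=\sum_{x\in X}m_x$. From now on
$\Phi$ is the interaction with formal Hamiltonian
\begin{equation}
\sum_x\bigl(\sigma^+_x\sigma^-_{x+e_d}+\sigma^-_x\sigma^+_{x+e_d}\bigr)
+\sum_zK_z+V+U\sum_xn_xm_x+\sum_x(h_1n_x+h_2m_x),
\label{eq:model}
\end{equation}
where $h=(h_1,h_2)\in\RR^2$. We assume:
\begin{enumerate}[(H1)]
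\item $K_z$ is the copy in layer $z$ of a fixed finite-range interaction on
$\ZZ^{d-1}$. Its terms involve only the spins $S$ and conserve the number of
layer particles. $V$ is a finite-range interaction on $\ZZ^d$ whose terms are
functions of the $m_x$.
\item The hopping is connected. That is, any two finitely supported
configurations $\ZZ^{d-1}\to\{0,\dots,2S\}$ with the same particle number are
joined by a finite sequence of configurations in which consecutive members have
a nonzero matrix element of $K_z$.
\item $U\neq0$.
\end{enumerate}
Condition~(H2) holds for the nearest-neighbor XY, XXZ and Heisenberg
interactions of any spin. Neither~(H2) nor~(H3) can simply be dropped. For
$K_z=0$ every local function of the $m_x$ is conserved, and for $U=0$ the chains
keep their infinitely many charges. Related crossed-chain systems are studied
in~\cite{MKL}.

We write $\tau=\tau_\Phi$ and $\nu_t=\nu\circ\tau^t$. The \emph{gauge group}
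$(\vartheta^\theta)_{\theta\in\TT^2}$ acts on local observables by conjugation
with $\e^{\i\theta_1N_X+\i\theta_2M_X}$, and it commutes with $\tau$. An
interaction is gauge invariant if each of its terms is, and $\overline\Psi$
denotes the termwise gauge average of $\Psi$. Let $\mathsf N$ and $\mathsf M$ be
the on-site interactions with terms $n_x$ and $m_x$, and set
$$
\Xi_{\beta,\mu}=\beta\Phi-\mu_1\mathsf N-\mu_2\mathsf M,\qquad
\beta\in\RR,\ \mu\in\RR^2.
$$
A state is \emph{grand canonical} if it belongs to $\Seq(\Xi_{\beta,\mu})$ for
some $\beta,\mu$. A gauge-invariant grand canonical state is $\tau$-invariant.
Indeed, for $\beta\ne0$ it is invariant under $\tau^{\beta s}\circ\vartheta^{-s\mu}$.
For $\beta=0$ it is the unique KMS state of an on-site dynamics that commutes
with $\tau$.

The observables $E(\Phi)$, $n_0$ and $m_0$ have time-independent expectations in
every $\nu\in\SI$. For the energy this is~\cite[Theorem~3.1]{JPSb}. For the
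densities it follows from $[H_\Lambda(\Phi),N_\Lambda]=[H_\Lambda(\Phi),M_\Lambda]=0$.

\subsection{The vacuum representation}

Let $\omega_0$ be the product state with $n_x=m_x=0$ for all $x$. Its GNS space
$\fh$ has an orthonormal basis indexed by the finitely supported configurations,
and we identify $\fA$ with its image. Let $N$ and $M$ be the total numbers of
chain and layer particles, and let $\fh_p$ be the subspace where $N+M=p$.

If $A\in\fA_X$ is self-adjoint and gauge invariant, and $\omega_0(A)=0$, then $A$
annihilates the empty configuration of $X$. Hence
\begin{equation}
\pm A\leq\|A\|(N_X+M_X).
\label{eq:number}
\end{equation}
For a gauge-invariant $\Psi\in\Bs$ set $\Psi^\circ(X)=\Psi(X)-\omega_0(\Psi(X))$.
By~\eqref{eq:number}, the series $Q_\Psi=\sum_X\Psi^\circ(X)$ converges strongly
on each $\fh_p$, and
\begin{equation}
\|Q_\Psi|_{\fh_p}\|\leq2p\,\|\Psi\|_{\rm s}.
\label{eq:sector}
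\end{equation}
Thus $Q_\Psi$ is a self-adjoint operator commuting with $N$ and $M$. On each
$\fh_p$ it is the norm limit of the operators associated with the finite-range
truncations of $\Psi$. If $\Psi\in\Bsd$, strong convergence of the local
Hamiltonians shows that $\e^{\i sQ_\Psi}$ implements $\tau_\Psi^s$. These unitaries fix the
vacuum vector, so $\tau_\Psi$ determines $Q_\Psi$. We write
$$
H=Q_\Phi,\qquad\alpha^t(A)=\e^{\i tH}A\e^{-\i tH}.
$$

\begin{lemma}\label{lem:equiv}
Let $\Psi,\Psi'\in\Bs$ be gauge invariant, with $Q_\Psi=Q_{\Psi'}$. Then
$\delta_\Psi=\delta_{\Psi'}$, and $\Psi$ and $\Psi'$ are physically equivalent.
\end{lemma}
\begin{proof}
For local $A$ we have $\delta_\Psi(A)=\i[Q_\Psi,A]$ on vectors with finitely many
particles, and the representation is faithful. This gives the first claim. Let
$\Theta=(\Psi-\Psi')^\circ$. If all particles of $\psi$ lie in $\Lambda$, then
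$0=\langle\psi,Q_\Theta\psi\rangle=\langle\psi,(H_\Lambda(\Theta)+W_\Lambda(\Theta))\psi\rangle$.
Hence $\|H_\Lambda(\Theta)\|\leq\|W_\Lambda(\Theta)\|$, and~(F3) gives
$\nu(E(\Theta))=0$ for all $\nu\in\SI$.
\end{proof}

\section{Main results}
\label{sec:main}

Throughout, $\Phi$ is given by~\eqref{eq:model} and satisfies (H1)--(H3).

\subsection{Constants of the motion}

As in~\cite{JPSb}, $E(\Psi)$ is a \emph{constant of the motion} if
$\nu_t(E(\Psi))=\nu(E(\Psi))$ for all $\nu\in\SI$ and $t\in\RR$.

\begin{theorem}\label{thm:com}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item Let $\Psi\in\Bs$ be gauge invariant. Then $E(\Psi)$ is a constant of the
motion if and only if $\Psi$ is physically equivalent to $\Xi_{\beta,\mu}$ for
some $\beta,\mu$.
\item Fix $K_z$, $V$ and $U$. For all $h$ outside a countable union of lines in
$\RR^2$, the equivalence in~\textup{(i)} holds for every $\Psi\in\Bs$.
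\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proofcom}.

\subsection{Recurrent interactions}

We call $Q_\Psi$ \emph{recurrent} if there is a sequence $t_j\to\infty$ such that
$$
\lim_{j\to\infty}\bigl\|(\alpha^{t_j}(Q_\Psi)-Q_\Psi)|_{\fh_p}\bigr\|=0
\qquad\text{for every }p.
$$
The same then holds along $-t_j$. All our results follow from the next theorem,
which is proved in Section~\ref{sec:proofrec}.

\begin{theorem}\label{thm:rec}
Let $\Psi\in\Bs$ be gauge invariant. If $Q_\Psi$ is recurrent, then
$Q_\Psi=\beta H-\mu_1N-\mu_2M$ for some real $\beta,\mu_1,\mu_2$.
\end{theorem}

\subsection{Dynamical steady states}

We first restate Theorem~\ref{thm:rec} in terms of states.

\begin{lemma}\label{lem:states}
Let $\omega\in\Seq(\Psi)$ be gauge invariant, with $\Psi\in\Bsd$.
\begin{enumerate}[\upshape(i)]
\item $\overline\Psi\in\Bsd$ and $\tau_{\overline\Psi}=\tau_\Psi$.
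\item If $\omega_t\in\Seq(\Psi')$ with $\Psi'\in\Bsd$, then
$Q_{\overline{\Psi'}}=\alpha^{-t}(Q_{\overline\Psi})$.
\item If $Q_{\overline\Psi}$ is recurrent, then $\omega$ is grand canonical.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By~(F1), $\omega$ is KMS for $\tau_\Psi$, and hence also for
$\vartheta^{-\theta}\circ\tau_\Psi\circ\vartheta^\theta$. By~(F2) the two dynamics
coincide. Averaging their generators over $\theta$ gives
$\delta_{\overline\Psi}=\delta_\Psi$ on local observables.

(ii) The state $\omega_t$ is gauge invariant. It is KMS for $\tau_{\Psi'}$ and for
$\tau^{-t}\circ\tau_\Psi\circ\tau^t$, so these dynamics coincide. They are
implemented by the groups generated by $Q_{\overline{\Psi'}}$ and
$\alpha^{-t}(Q_{\overline\Psi})$, and both groups fix the cyclic vacuum vector.

(iii) By Theorem~\ref{thm:rec} and Lemma~\ref{lem:equiv}, $\tau_\Psi$ is the
dynamics of some $\Xi_{\beta,\mu}$. Apply~(F1).
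\end{proof}

A DSS of $\omega\in\SI$ is a weak$^\ast$ limit point of
$T^{-1}\int_0^T\omega_t\,\d t$ as $T\to\infty$.

\begin{theorem}\label{thm:dss}
Let $\omega\in\SI$ be gauge invariant and let $\omega_+$ be a DSS of $\omega$.
The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\omega_+\in\Seq(\Psi)$ for some $\Psi\in\Bsd$.
\item $\omega_+$ is grand canonical.
\end{enumerate}
If they hold, then $\omega_+$ maximizes $s$ among the states in $\SI$ that agree
with $\omega$ on $E(\Phi)$, $n_0$ and $m_0$. Moreover $s(\omega_+)>s(\omega)$
unless $\omega$ is $\tau$-invariant.
\end{theorem}
\begin{proof}
Clearly (ii) implies (i). The state $\omega_+$ is gauge invariant and
$\tau$-invariant. Under~(i), Lemma~\ref{lem:states}(ii) with $\Psi'=\Psi$ shows
that $Q_{\overline\Psi}$ is invariant, and Lemma~\ref{lem:states}(iii) gives~(ii).

Let $\omega_+\in\Seq(\Xi_{\beta,\mu})$. The states $\omega$ and $\omega_+$ agree on
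$E(\Phi)$, $n_0$ and $m_0$. Any $\nu\in\SI$ with these same three expectations
has $\nu(E(\Xi_{\beta,\mu}))=\omega_+(E(\Xi_{\beta,\mu}))$. Hence
$s(\nu)\leq s(\omega_+)$, with equality only if $\nu\in\Seq(\Xi_{\beta,\mu})$. For
$\nu=\omega$, equality makes $\omega$ grand canonical and therefore
$\tau$-invariant.
\end{proof}

The strict inequality is the one asked for in the question of Ruelle~\cite{Ru,JPT}.

\subsection{Loss of locality}

At finite times an evolved equilibrium state keeps an equilibrium description
in terms of transported Hamiltonians~\cite{JPSb,Sz}. The next theorem shows that
such descriptions cannot stay uniformly local.

\begin{theorem}\label{thm:loss}
Let $\omega\in\SI$ be gauge invariant and not $\tau$-invariant. Suppose that
$t_j\to\infty$ and $\omega_{t_j}\in\Seq(\Psi_j)$ with $\Psi_j\in\Bsd$. Then no
subsequence of $(\Psi_j)$ converges in $\Bs$. In particular, for every $\gamma>0$,
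$$
\lim_{j\to\infty}\sum_{X\ni0}(1+\diam X)^\gamma\|\Psi_j(X)\|=\infty.
$$
Also, if $\omega\in\Seq(\Psi)$ for some $\Psi\in\Bsd$, then $\omega_t\neq\omega$
for all $t\neq0$.
\end{theorem}
\begin{proof}
Suppose, after relabeling, that $(\Psi_j)$ converges in $\Bs$. Let $Q_j$ be the
operator associated with $\overline{\Psi_j}$. By~\eqref{eq:sector}, $(Q_j)$ is a
Cauchy sequence on each $\fh_p$. By Lemma~\ref{lem:states}(ii),
$Q_j=\alpha^{t_1-t_j}(Q_1)$, so
$$
\bigl\|(\alpha^{t_k-t_j}(Q_1)-Q_1)|_{\fh_p}\bigr\|=\|(Q_j-Q_k)|_{\fh_p}\|.
$$
Choosing $k>j$ with $t_k-t_j\geq j$ shows that $Q_1$ is recurrent. Then
$\omega_{t_1}$ is grand canonical, hence $\tau$-invariant, which is a
contradiction.

Sets on which the displayed sum is bounded are relatively compact in $\Bs$. This
gives the second assertion. For the last one, if $\omega_t=\omega$, take
$t_j=j|t|$ and $\Psi_j=\Psi$.
\end{proof}

\section{Proofs}
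\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:rec}}
\label{sec:proofrec}

Let $Q=Q_\Psi$ be recurrent along $(t_j)$. Since $Q$ commutes with $N$ and $M$,
neither the hypothesis nor the conclusion depends on $h$, and we set $h=0$.

On each chain we use the Jordan--Wigner operators
$$
c_{w,z}=\sigma^-_{(w,z)}\prod_{z'<z}\bigl(1-2n_{(w,z')}\bigr),
$$
which are well defined on $\fh$. For fixed $w$ they satisfy the canonical
anticommutation relations, and operators on different chains commute. Dropping
the index $w$, we have
\begin{equation}
[H,c_z]=-c_{z-1}-c_{z+1}-Um_{(w,z)}c_z.
\label{eq:eom}
\end{equation}

\subsubsection{One chain particle}

On the subspace $N=1$, $M=0$, which is $\ell^2(\ZZ^d)$, the operators $H$ and $Q$
act in Fourier space as multiplication by $2\cos k_d$ and by a real function
$q_1(k)$. On the subspace $N=0$, $M=1$ they act as multiplication by $e(p)$ and
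$q_2(p)$. By~\eqref{eq:sector} these functions are continuous. By~(H1), $e$ does
not depend on $p_d$, and by~(H2) it is not constant.

\begin{lemma}\label{lem:two}
There are $\beta,\mu_1\in\RR$ such that $q_1(k)=2\beta\cos k_d-\mu_1$.
\end{lemma}
\begin{proof}
Decompose the subspace $N=M=1$ according to the total momentum $P\in\TT^d$. Each
fiber is $L^2(\TT^d,\d k)$, where $k$ is the momentum of the chain particle and
$\d k$ is normalized. In a fiber,
$$
H=H_0+U|1\rangle\langle1|,\qquad Q=q+C,
$$
where $H_0$ and $q$ are multiplication by
$$
E_P(k)=2\cos k_d+e(P-k),\qquad q(k)=q_1(k)+q_2(P-k).
$$
If $\Psi$ has finite range, then $C$ annihilates the configurations in which the
two particles are far apart. It therefore has finite rank, and it is norm
continuous in $P$. By~\eqref{eq:sector}, in general $C$ is compact and norm
continuous in $P$. By this continuity, recurrence holds in norm in every fiber.

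The operator $H_0$ is absolutely continuous. We use the scattering theory of
rank-one perturbations~\cite[Chapter~6]{Ya}. Let $\cC$ be the cyclic subspace of
the vector $1$ for $H_0$, and let $\varrho$ be the spectral measure of $1$. Thus
$\cC\simeq L^2(\varrho)$ consists of the functions of $E_P$. The wave operators
$\Omega_\pm$ exist. The scattering operator $\mathsf S=\Omega_+^\ast\Omega_-$ is
the identity on $\cC^\perp$, and on $\cC$ it is multiplication by $\overline D/D$,
where
$$
D(\lambda)=1+U\langle1,(H_0-\lambda-\i0)^{-1}1\rangle.
$$
Since $\operatorname{Im}D=\pi U\,\d\varrho/\d\lambda$ is nonzero $\varrho$-almost
everywhere, $\ker(\mathsf S-1)=\cC^\perp$.

Now let $t\to\pm\infty$ along $\pm t_j$ in
$$
Q\e^{\i tH}\e^{-\i tH_0}=\e^{\i tH}\alpha^{-t}(Q)\e^{-\i tH_0}.
$$
Since $C\e^{-\i tH_0}\to0$ strongly, we get $Q\Omega_\pm=\Omega_\pm q$. Hence the
self-adjoint operator $q$ commutes with $\mathsf S$ and preserves $\cC$. Applying
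it to $1$ shows that $q$ is almost everywhere a function of $E_P$.

Suppose that $E_P(k)=E_P(k')=\lambda$ and $\sin k_d\sin k_d'\neq0$. The images
under $E_P$ of Lebesgue measure on small neighborhoods of $k$ and $k'$ both have
a positive density near $\lambda$. Since $q$ is continuous, it follows that
$q(k)=q(k')$. In other words,
\begin{equation}
q_1(k)-q_1(k-u)=q_2(p+u)-q_2(p)
\label{eq:coll}
\end{equation}
whenever $2\cos k_d-2\cos(k_d-u_d)=e(p+u)-e(p)$ and $\sin k_d\sin(k_d-u_d)\ne0$.

First take $u_d=0$. The continuous function $p\mapsto e(p+u)-e(p)$ has mean zero,
so it vanishes at some $p$. By~\eqref{eq:coll}, $q_1(k)-q_1(k-u)$ takes the same
value at all $k$ with $\sin k_d\neq0$. It has mean zero, so it vanishes. Thus
$q_1$ depends only on $k_d$.

Next let $\sin\theta\sin\theta'\ne0$, and suppose that
$2\cos\theta-2\cos\theta'=e(b)-e(a)$ with $a,b\in\TT^{d-1}$. Use~\eqref{eq:coll}
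with $k_d=\theta$, $p=(a,p_d)$ and $u=(b-a,\theta-\theta')$, and average over
$p_d$. This gives
$$
q_1(\theta)-q_1(\theta')=\int\bigl(q_2(b,p_d)-q_2(a,p_d)\bigr)\d p_d.
$$
The case $a=b$ shows that $q_1(\theta)=g(2\cos\theta)$ with $g$ continuous. Since
$e$ is not constant, $g(E)-g(E')$ depends only on $E-E'$ whenever $|E-E'|$ is small
and $E,E'\in(-2,2)$. Hence $g$ is affine.
\end{proof}

Set $\Theta=(\Psi-\beta\Phi+\mu_1\mathsf N)^\circ$ and
$Q'=Q_\Theta=Q-\beta H+\mu_1N$. This operator is recurrent and vanishes on the
subspace $N=1$, $M=0$. We must show that it is a multiple of $M$. We write
$$
\epsilon_R=\sum_{X\ni0,\ \diam X>R}\|\Theta(X)\|,
$$
which tends to zero as $R\to\infty$.

\subsubsection{States without layer particles}

\begin{lemma}\label{lem:free}
$Q'$ vanishes on the subspace $M=0$.
\end{lemma}
\begin{proof}
We work in the subspace $N=p$, $M=0$. Let $Q_R$ be the sum of the terms of
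$\Theta$ of diameter at most $R$. Then $\|Q'-Q_R\|\leq p\epsilon_R$
by~\eqref{eq:number}. In particular the one-particle part of $Q_R$ has norm at
most $\epsilon_R$.

Let $\Pi_R$ be the projection onto the configurations in which the
$z$-coordinates of any two particles differ by more than $R$. No term of $Q_R$
meets two particles of such a configuration. So on the range of $\Pi_R$, $Q_R$
agrees with the bosonic second quantization of its one-particle part. Therefore
$\|Q'\Pi_R\|\leq2p\epsilon_R$.

Let $\psi$ be a basis vector. By~\eqref{eq:eom}, the wave function of
$\e^{-\i tH}\psi$ is, up to signs, a sum of at most $p!$ products
$\prod_ig_t(z_i-y_i)$, where $g_t$ is the free propagator on $\ZZ$. Since
$\|g_t\|_2=1$ and $\|g_t\|_\infty\to0$, we have
$\|(1-\Pi_R)\e^{-\i tH}\psi\|\to0$. By recurrence,
$$
\|Q'\psi\|=\lim_j\|Q'\e^{-\i t_jH}\psi\|\leq2p\epsilon_R
$$
for every $R$.
\end{proof}

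\subsubsection{Asymptotic fields}

Fix $M_0\geq1$. Let $\fk\subset\fh$ be the closed span of the configurations that
have exactly $M_0$ layer particles, all in layers $z\geq1$, and any number of
chain particles. The number of particles in each layer is conserved, so $\fk$
reduces $H$. In this subsection all operators act on $\fk$.

We write $LA=[H,A]$ when this commutator is bounded. In that case
$\alpha^t(A)-A=\i\int_0^t\alpha^s(LA)\,\d s$, so $t\mapsto\alpha^t(A)$ is norm
continuous. By~\eqref{eq:eom} this applies to every $c_z$.

On $\fk$ the half-chains $z\leq0$ are free. Fix a chain $w$ and set
$$
u_z(2\cos k)=\frac{\sin((1-z)k)}{\sin k},\qquad\rho(E)=\frac{\sqrt{4-E^2}}{2\pi}.
$$
Then $u_1=0$, $u_0=1$ and $u_{z-1}+u_{z+1}=Eu_z$. The functions $(u_z)_{z\leq0}$
form an orthonormal basis of $L^2((-2,2),\rho\,\d E)$. For
$\phi\in C_c^\infty(-2,2)$ define
$$
c(\phi)=\sum_{z\leq0}\Bigl(\int\phi\,u_z\,\d E\Bigr)c_z,\qquad
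\phi_t(E)=\e^{\i tE}\phi(E),\qquad\check\phi(t)=\int\phi_t\,\d E.
$$
We have $\|c(\phi)\|^2=\int|\phi|^2\rho^{-1}\d E$, and each $c_z$ with $z\leq0$ is a
norm limit of operators $c(\phi)$. By~\eqref{eq:eom},
$Lc(\phi)=-c(E\phi)-\check\phi(0)c_1$, and hence
$$
\frac{\d}{\d t}\,\alpha^t(c(\phi_t))=-\i\check\phi(t)\,\alpha^t(c_1).
$$
Since $\check\phi$ is a Schwartz function, the norm limits
\begin{equation}
c^\pm(\phi)=\lim_{t\to\pm\infty}\alpha^t(c(\phi_t))
=c(\phi)-\i\int_0^{\pm\infty}\check\phi(t)\,\alpha^t(c_1)\,\d t
\label{eq:fields}
\end{equation}
exist. They satisfy $\alpha^s(c^\pm(\phi))=c^\pm(\phi_{-s})$.

Let $\fN$ be the von Neumann algebra generated by the operators $c^\pm(\phi)$ of
all the chains. It is invariant under $\alpha^t$. Hence $LA\in\fN$ whenever
$A\in\fN$ and $LA$ is bounded. Let $\Pi$ be the projection onto the
configurations in which layer $1$ is not empty. It commutes with $H$ and with
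every $c_{w,z}$, and therefore with $\fN$.

\begin{proposition}\label{prop:irr}
$\fN$ contains every bounded operator $A=\Pi A\Pi$ that conserves the number of
particles in each layer.
\end{proposition}

We need some notation for frequencies. For a bounded $A$ and
$\chi\in C_c^\infty(\RR)$, set
$$
A\{\chi\}=\int\check\chi(t)\,\alpha^t(A)\,\d t.
$$
The spectrum $\spec A$ is the complement of the largest open set $O$ such that
$A\{\chi\}=0$ for all $\chi\in C_c^\infty(O)$. We recall that
$\spec(AB)\subset\overline{\spec A+\spec B}$, see~\cite[Section~3.2.3]{BR}. Since
$c^\pm(\phi)\{\chi\}=2\pi c^\pm(\chi\phi)$, we have
$\spec c^\pm(\phi)\subset\supp\phi$. For $r>0$ define
$$
\cW_r=\bigl\{A\mid A\{\chi\}\in\fN\text{ for all }\chi\in C_c^\infty(-r,r)\bigr\}.
$$
These sets decrease as $r$ increases, and they have the following properties.
\begin{enumerate}[(W1)]
\item $\cW_r$ is a norm-closed subspace that contains $\fN$. It is invariant
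under adjoints and under $\alpha^t$. If $A\in\cW_r$ and $LA$ is bounded, then
$LA\in\cW_r$, because $(LA)\{\chi\}=-A\{E\chi\}$.
\item $\bigcap_r\cW_r=\fN$, because $A\{\chi(\cdot/r)\}\to2\pi\chi(0)A$ weakly as
$r\to\infty$.
\item If $A\in\cW_r$ and $LA\in\fN$, then $A\in\fN$. Indeed,
$\alpha^t(A)-A\in\fN$ for all $t$, so $A\{\chi\}-2\pi\chi(0)A\in\fN$.
\item $c_z\in\cW_2$ for all $z\leq1$. Indeed,
$c^+(\phi)-c^-(\phi)=-\i c_1\{\phi\}$ shows that $c_1\in\cW_2$. Then~\eqref{eq:fields}
and~(W1) give $c(\phi)\in\cW_2$.
\end{enumerate}

Call $A$ \emph{even} if it commutes with $c_z$ and $c_z^\ast$ for all $z\leq0$ on
the chain $w$, and \emph{odd} if it anticommutes with them. We write $[B,A\}$ for
the commutator if $A$ is even and for the anticommutator if $A$ is odd.

\begin{lemma}\label{lem:widen}
If $A\in\cW_r$ is even or odd, then $[c_1,A\}$ and $[c_1^\ast,A\}$ belong to
$\cW_{r+2}$.
\end{lemma}
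\begin{proof}
By taking adjoints it suffices to treat $[c_1,A\}$. Let $|\lambda|<r+2$. Choose an
open interval $I\subset(-2,2)$ and an open interval $I'\ni\lambda$ such that the
closure of $I'-I$ lies in $(-r,r)$. Choose $\chi_0\in C_c^\infty(-r,r)$ equal to
$1/2\pi$ on a neighborhood of this closure. Then
$$
A=A\{\chi_0\}+A',\qquad A\{\chi_0\}\in\fN,\qquad\spec A'\cap\overline{I'-I}=\emptyset.
$$
Let $\phi\in C_c^\infty(I)$ and $\chi\in C_c^\infty(I')$. The products of
$c^-(\phi)$ with $A\{\chi_0\}$ belong to $\fN$. The products of $c^-(\phi)$ with $A'$
have spectrum in $\supp\phi+\spec A'$, which is disjoint from $I'$. Therefore
$$
\bigl([c^-(\phi),A\}\bigr)\{\chi\}\in\fN.
$$
Since $[c(\phi),A\}=0$, formula~\eqref{eq:fields} turns this into
\begin{equation}
\int_{-\infty}^0\check\phi(t)F(t)\,\d t\in\fN,\qquad
F(t)=\bigl([\alpha^t(c_1),A\}\bigr)\{\chi\}.
\label{eq:ret}
\end{equation}

Let $Y$ belong to the commutant $\fN'$, and let $f(t)$ be a matrix element of
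$[Y,F(t)]$. The function $f$ is bounded and continuous, so
$\int_{-\infty}^0\e^{\i t\zeta}f(t)\,\d t$ is analytic for
$\operatorname{Im}\zeta<0$. By~\eqref{eq:ret}, its distributional boundary value
vanishes on $I$. A function analytic in a half-plane whose boundary value
vanishes on an interval is identically zero~\cite[Theorem~2-17]{SW}. Hence $f=0$
on $(-\infty,0]$, and so $F(0)\in\fN''=\fN$.

We have shown that $([c_1,A\})\{\chi\}\in\fN$ for all $\chi$ supported near
$\lambda$. A partition of unity completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:irr}]
For a site $y$ in layer $z$, let $J_y=Lm_y=[K_z,m_y]$. This is a local observable
of that layer. Fix a chain $w$, let $x=(w,1)$, and write $m=m_x$ and $J=J_x$.

\smallskip\noindent\emph{Step 1: $m$, $J$ and $c_1[m,J]$ belong to $\fN$.}
By~(W1), (W4) and~\eqref{eq:eom}, the odd operator
$$
-Lc_1-c_0=c_2+Umc_1
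$$
belongs to $\cW_2$. Its anticommutator with $c_1^\ast$ is $Um$. By~(H3) and
Lemma~\ref{lem:widen}, $m\in\cW_4$, and hence $J\in\cW_4$.

Let $A$ be a local observable of the spins $S$ in layer $1$ that conserves their
particle number. Then
$$
LA=[K_1+V,A]+U\sum_{y\text{ in layer }1}n_y[m_y,A]
$$
is bounded and even. The operator $[c_1,LA]=Uc_1[m,A]$ is odd, and its
anticommutator with $c_1^\ast$ is $U[m,A]$. Two applications of
Lemma~\ref{lem:widen} give
\begin{equation}
A\in\cW_r\quad\Longrightarrow\quad c_1[m,A]\in\cW_{r+2}
\quad\text{and}\quad[m,A]\in\cW_{r+4}.
\label{eq:step}
\end{equation}

Since $J=[K_1,m]$, it is a sum of eigenvectors of $\mathrm{ad}_m=[m,\cdot\,]$ with
eigenvalues in $\{\pm1,\dots,\pm2S\}$. Let $\pi$ be a polynomial that vanishes at
$0$ and equals $1$ on this set. Then
$$
J=\pi(\mathrm{ad}_m)J,
$$
and every term on the right contains at least one commutator with $m$.
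By~\eqref{eq:step}, $J\in\cW_r$ implies $J\in\cW_{r+4}$. So $J\in\fN$ by~(W2), and
$m\in\fN$ by~(W3). Finally, \eqref{eq:step} and~(W2) give $c_1[m,J]\in\fN$.

\smallskip\noindent\emph{Step 2: $\Pi$ and $c_1\Pi$ belong to $\fN$.}
For configurations $\eta,\eta'$ of a layer $z$ with the same particle number, let
$e_{\eta'\eta}$ be the operator that replaces $\eta$ by $\eta'$ and annihilates the
other configurations of that layer. The von Neumann algebra generated by the
$m_y$ and $J_y$ of the layer contains every projection $e_{\eta\eta}$. Moreover,
$$
e_{\eta'\eta'}J_ye_{\eta\eta}=(\eta_y-\eta'_y)\langle\eta'|K_z|\eta\rangle\,e_{\eta'\eta}.
$$
By~(H2), this algebra contains all the $e_{\eta'\eta}$. Step~1 holds for every
chain, so the $e_{\eta'\eta}$ of layer $1$ belong to $\fN$. Thus
$\Pi=\sum_{\eta\neq0}e_{\eta\eta}\in\fN$.

Let $\eta\neq0$. The configurations with the same particle number as $\eta$ do not
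all have the same value at $x$. By~(H2), two of them, $\xi$ and $\xi'$, satisfy
$$
\kappa=\langle\xi'|[m,J]|\xi\rangle=-(\xi_x-\xi'_x)^2\langle\xi'|K_1|\xi\rangle\ne0.
$$
Then $c_1e_{\eta\eta}=\kappa^{-1}e_{\eta\xi'}\,c_1[m,J]\,e_{\xi\eta}\in\fN$. Summing
over $\eta\neq0$ gives $c_1\Pi\in\fN$.

\smallskip\noindent\emph{Step 3: propagation along the chains.}
By~\eqref{eq:fields}, $c(\phi)\Pi\in\fN$. Hence $c_z\Pi\in\fN$ for all $z\leq1$.
Suppose that $c_{z-1}\Pi$ and $c_z\Pi$ belong to $\fN$. By~\eqref{eq:eom}, so does
$(c_{z+1}+Um_{(w,z)}c_z)\Pi$. Taking the anticommutator with $c_z^\ast\Pi$ gives
$m_{(w,z)}\Pi\in\fN$, and then $c_{z+1}\Pi\in\fN$.

By induction, $\fN$ contains $c_{w,z}\Pi$ for all $w,z$, as well as $m_y\Pi$ and
$J_y\Pi=L(m_y\Pi)$ for all $y$. The $c_{w,z}$ generate all bounded operators on the
Hilbert space of the chain particles. As in Step~2, the $m_y$ and $J_y$ generate
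the $e_{\eta'\eta}$ of every layer. So $\fN$ contains the matrix unit between any
two basis vectors of $\Pi\fk$ that have the same number of particles in each
layer. This proves the proposition.
\end{proof}

\subsubsection{End of the proof}

Let $\Theta_0(X)$ be the partial expectation of $\Theta(X)$ in the state without
layer particles. It is an observable of the chain spins. The sum
$\sum_X\Theta_0(X)$ acts on the chain particles as $Q'$ acts on the subspace $M=0$,
so it vanishes by Lemma~\ref{lem:free}. Therefore
$$
Q'=\sum_X\widetilde\Theta(X),\qquad\widetilde\Theta(X)=\Theta(X)-\Theta_0(X).
$$
The operator $\widetilde\Theta(X)$ conserves $M_X$ and vanishes where $M_X=0$. Hence
\begin{equation}
\pm\widetilde\Theta(X)\leq2\|\Theta(X)\|M_X.
\label{eq:Mbound}
\end{equation}

Let $G$ be the compression of $Q'$ to $\fk$, and let $G_R$ be the compression of
$\sum_{\diam X\leq R}\widetilde\Theta(X)$. By~\eqref{eq:Mbound}, $G$ is bounded and
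$\|G-G_R\|\leq2M_0\epsilon_R$. Only sets that meet $\{z\geq1\}$ contribute to the
compression, so $G_R$ commutes with $c_{w,z}$ for $z\leq-R$. For each fixed $z$ we have
$\int\phi_tu_z\,\d E\to0$ as $|t|\to\infty$, while $\|c(\phi_t)\|$ is constant. It
follows that
$$
\lim_{|t|\to\infty}\|[G,c(\phi_t)]\|=0.
$$
Since $\fk$ reduces $H$, the operator $G$ is recurrent. Apply the identity
$$
[G,\alpha^t(c(\phi_t))]=\alpha^t\bigl([\alpha^{-t}(G),c(\phi_t)]\bigr)
$$
to a vector with a fixed number of particles, and let $t\to\pm\infty$ along
$\pm t_j$. We obtain $[G,c^\pm(\phi)]=0$. Since $G$ is self-adjoint, $G\in\fN'$.

For a finitely supported sequence $\mathbf m=(\mathbf m_z)_{z\in\ZZ}$, let
$\fh(\mathbf m)$ be the subspace in which layer $z$ contains $\mathbf m_z$ particles
for every $z$. Let $\mathbf m$ and $\mathbf m'$ have the same total $M_0\geq1$. By
translation invariance we may assume that the lowest layer occupied in either
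of them is $z=1$. Both subspaces then lie in $\fk$, and at least one of them, say
$\fh(\mathbf m)$, lies in $\Pi\fk$. By Proposition~\ref{prop:irr}, $G$ commutes with
every bounded operator supported on $\fh(\mathbf m)$. So the block of $Q'$ between
$\fh(\mathbf m)$ and $\fh(\mathbf m')$ vanishes if $\mathbf m\neq\mathbf m'$, and $Q'$
acts on $\fh(\mathbf m)$ as a scalar $\lambda(\mathbf m)$.

To compute this scalar, let $-\mu_2$ be the expectation of $Q'$ in a configuration
that consists of a single layer particle. The layers are infinite, so
$\fh(\mathbf m)$ contains a configuration with no chain particles whose $M_0$ layer
particles are at mutual distances larger than $R$. Only terms of diameter larger
than $R$ meet two of them. Taking the expectation of $Q'$ in this configuration gives
$$
|\lambda(\mathbf m)+\mu_2M_0|\leq2M_0\epsilon_R
$$
for every $R$. Together with Lemma~\ref{lem:free}, this shows that $Q'=-\mu_2M$,
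which proves Theorem~\ref{thm:rec}.\qed

\subsection{Proof of Theorem~\ref{thm:com}}
\label{sec:proofcom}

We have already noted that $E(\Xi_{\beta,\mu})$ is a constant of the motion. It
remains to prove the converse statements.

\subsubsection{Proof of Part~(i)}

Let $\psi\in\fh_p$ be a unit vector that is a finite linear combination of
configurations. For large $\ell$, place a copy of $\psi$ in each cell of
$\ell\ZZ^d$, and average the resulting product state over translations. This
defines a state $\nu^\ell\in\SI$ whose total particle density is $p\ell^{-d}$ at all
times. We claim that, for every gauge-invariant $\Psi\in\Bs$ and every $t$,
\begin{equation}
\lim_{\ell\to\infty}\ell^d\,\nu^\ell_t(E(\Psi^\circ))=\langle\psi,\alpha^t(Q_\Psi)\psi\rangle.
\label{eq:dilute}
\end{equation}

By~\eqref{eq:number} and~\eqref{eq:sector}, the expressions on both sides are
bounded by $2p\|\Psi\|_{\rm s}$, uniformly in $\ell$. We may therefore assume that
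$\Psi$ has finite range. By~(F4), a telescoping sum of finite-volume evolutions
gives
$$
\tau^t(E(\Psi^\circ))=\sum_rB_r,\qquad\sum_r|\Lambda_r|\,\|B_r\|<\infty.
$$
Here $B_r$ is self-adjoint, gauge invariant, supported in the centered cube $\Lambda_r$ of
side $2r+1$, and satisfies $\omega_0(B_r)=0$. For fixed $r$ and large $\ell$, a
translate of $\Lambda_r$ meets at most one copy of $\psi$, so
$$
\ell^d\nu^\ell(B_r)=\sum_x\langle\psi,\varphi^x(B_r)\psi\rangle.
$$
By~\eqref{eq:number}, both $\ell^d|\nu^\ell(B_r)|$ and
$\sum_x|\langle\psi,\varphi^x(B_r)\psi\rangle|$ are at most $p|\Lambda_r|\|B_r\|$.
Dominated convergence in $r$, together with
$\sum_x\varphi^x(E(\Psi^\circ))=Q_\Psi$, yields~\eqref{eq:dilute}.

If $E(\Psi)$ is a constant of the motion, the left-hand side of~\eqref{eq:dilute}
does not depend on $t$. Such vectors $\psi$ are dense in the unit sphere of
$\fh_p$, so $\alpha^t(Q_\Psi)=Q_\Psi$ for all $t$. Theorem~\ref{thm:rec} and
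Lemma~\ref{lem:equiv} complete the proof.\qed

\subsubsection{Proof of Part~(ii)}

Let $\tau_0$ be the dynamics at $h=0$, so that $\tau^t=\tau_0^t\circ\vartheta^{th}$.
The seminorm
$$
\|A\|_{\rm I}=\sup_{\nu\in\SI}|\nu(A)|
$$
is invariant under $\tau_0$ and $\vartheta$. Let $\Sigma$ be the set of
$\lambda\in\RR$ for which some $A_\lambda\in\fA$ satisfies
$$
\|A_\lambda\|_{\rm I}=1,\qquad
\|\tau_0^t(A_\lambda)-\e^{\i\lambda t}A_\lambda\|_{\rm I}=0\quad\text{for all }t.
$$
For $\lambda\ne\lambda'$ in $\Sigma$, the time averages of
$\e^{-\i\lambda t}\tau_0^t(A_\lambda-A_{\lambda'})$ converge to $A_\lambda$ in this
seminorm. Hence $\|A_\lambda-A_{\lambda'}\|_{\rm I}\geq1$. Since $\fA$ is separable,
$\Sigma$ is countable.

Assume that $-k\cdot h\notin\Sigma$ for all $k\in\ZZ^2\setminus\{0\}$. This excludes
countably many lines. Let $\Psi\in\Bs$ be such that $E(\Psi)$ is a constant of the
motion, and set
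$$
E_k=\int_{\TT^2}\e^{-\i k\cdot\theta}\vartheta^\theta(E(\Psi))\,\d\theta,
$$
with $\d\theta$ normalized. Then $\|\tau^t(E_k)-E_k\|_{\rm I}=0$, that is,
$\|\tau_0^t(E_k)-\e^{-\i tk\cdot h}E_k\|_{\rm I}=0$. By the choice of $h$,
$\|E_k\|_{\rm I}=0$ for $k\ne0$.

So for every $\nu\in\SI$, the continuous function
$\theta\mapsto\nu(\vartheta^\theta(E(\Psi)))$ is constant, and
$\nu(E(\Psi))=\nu(E(\overline\Psi))$. Thus $\Psi$ is physically equivalent to the
gauge-invariant interaction $\overline\Psi$, to which Part~(i) applies.\qed

\end{document}
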